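\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\HHb}{\overline{\mathbb{H}}{}^3}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Virtual domination of cusped $3$-manifolds by cut and paste}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sun's theorem that every oriented cusped hyperbolic $3$-manifold virtually $8$-dominates every compact oriented $3$-manifold with tori boundary, and we lower the degree to $2$. The proof glues infinite covers along compact surfaces. Its deep inputs are subgroup separability and the ubiquity of closed quasi-Fuchsian surfaces.
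\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ and $N$ denote compact, connected, oriented $3$-manifolds. \emph{Tori boundary} means that the boundary is a nonempty union of tori. Such a manifold is \emph{cusped hyperbolic} if its interior carries a complete hyperbolic metric of finite volume. A map $f:M\to N$ is \emph{proper} if $f^{-1}(\partial N)=\partial M$, and its degree is then read from the relative fundamental classes. We say that $M$ \emph{virtually $d$-dominates} $N$ if some connected finite cover of $M$ has a proper map of degree $d$ to $N$.

Following a question of Carlson and Toledo \cite{CT}, Gaifullin \cite{Gai} found in each dimension a closed manifold whose finite covers map with nonzero degree onto all closed oriented manifolds of that dimension. Sun \cite{SunI} showed that every closed hyperbolic $3$-manifold has this property, with degree $2$. Liu and Sun \cite{LS} lowered the degree to $1$, and Sun \cite{SunII} extended this to closed $3$-manifolds of positive simplicial volume. For manifolds with boundary, Sun proved the following.

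\begin{theorem}[{\cite[Theorem 1.2]{SunIII}}]\label{sun}
If $M$ is cusped hyperbolic and $N$ has tori boundary, then $M$ virtually $8$-dominates $N$.
\end{theorem}

We give a short proof, which also yields a smaller degree.

\begin{theorem}\label{main}
If $M$ is cusped hyperbolic and $N$ has tori boundary, then $M$ virtually $2$-dominates $N$.
\end{theorem}

Theorem \ref{sun} follows at once. The cover $M'$ given by Theorem \ref{main} has tori boundary, so $b_1(M')>0$, and we precompose the degree-$2$ map with a connected $4$-fold cyclic cover of $M'$.

The proof also gives \cite[Theorem 1.3]{SunIII} with degree $2$ in place of $8$. Recall that an irreducible $3$-manifold is \emph{mixed} if its JSJ decomposition is nontrivial and has a hyperbolic piece.

\begin{theorem}\label{mixed}
Let $M$ and $N$ have tori boundary. If $M$ is mixed and one of its hyperbolic pieces meets $\partial M$, then $M$ virtually $2$-dominates $N$.
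\end{theorem}

Let us recall how Theorem \ref{sun} is proved in \cite{SunIII}. Branched coverings are used to make $N$ one-cusped and hyperbolic, and $M$ is replaced by a cover with a homological relation between two cusps. Four copies of the $1$-skeleton of a special geometric cellulation of $N$ are then mapped into $M$. The $2$-cells are replaced by nearly geodesic surfaces, which come from the good pants construction \cite{KM,KW} and the panted cobordism groups \cite{LM,SunP}. A long analysis of piecewise geodesic paths shows that the resulting $2$-complex is $\pi_1$-injective. Finally, the complex is embedded in a finite cover, and its complement is collapsed.

We keep the last step and replace the others. Split $N$ into a compression body $C\supset\partial N$ and a handlebody with meridians $\beta_1,\dots,\beta_g$. A slight enlargement $V$ of $C$ is the core of an infinite cover of $M$. We take two copies of $V$ and map them to $C$ by maps which differ by $-1$ on the homology of the splitting surface. The two preimages of $\beta_j$ then have opposite homology classes. It remains to make them bound a surface outside the two copies, disjointly for different $j$.

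For this we use \emph{connectors} (Theorem \ref{connector}). A connector is a piece of a cover of $M$ that can be glued to two copies of an infinite cover, along a given curve at infinity, so that the two copies of the curve become homologous. To build one, we cover the curve by small discs bounded by limit sets of closed surface groups, and we combine these groups. Every gluing we perform produces a covering space of $M$, so $\pi_1$-injectivity never has to be checked.

The deep results we use are the separability theorem of Wise and Agol and the ubiquity theorem of Cooper--Futer and Kahn--Wright. The proofs of ubiquity rest on the work of Kahn and Markovic, but we need only its statement. It is a consequence of the Kahn--Wright construction, which \cite{SunIII} uses in much greater detail.

Several of the ideas have precedents. The plan of replacing discs of $N$ by surfaces in a finite cover is Sun's \cite{SunI,SunIII}, as is the use of several copies to remove a homological obstruction. Our gluings are Klein--Maskit combinations \cite{Mas}. Lemma \ref{join} is a version of the virtual amalgam theorems of Gitik \cite{Git} and Baker--Cooper \cite{BC1}. Closed surfaces are found in the boundaries of combined groups in \cite{MZ,BC2,CF}. Surfaces joining two opposite copies of a multiple of a cusp slope appear in \cite{BC1,PW}, and connectors are an analogue for loxodromic curves. Lemma \ref{chain} is well known; see \cite{Hat,Irm}.

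Section \ref{prelim} states the results we quote and describes the gluing operation. Section \ref{topo} proves Theorems \ref{main} and \ref{mixed}, assuming that connectors exist. Section \ref{exist} constructs them.

\section{Preliminary on Kleinian groups}\label{prelim}

Write the interior of the cusped hyperbolic manifold $M$ as $\HH/G$, and let $\HHb=\HH\cup S^2$. A subgroup $H<G$ has a limit set $\Lambda(H)$ and a domain of discontinuity $\Omega(H)=S^2\setminus\Lambda(H)$. We put
$$\Mb_H=(\HH\cup\Omega(H))/H.$$
The group $H$ is \emph{convex cocompact} if $\Mb_H$ is compact. In that case $H$ is finitely generated, and its finite index subgroups are convex cocompact with the same limit set.

\subsection{Three known results}

\begin{theorem}[Wise \cite{Wis}, Agol \cite{Ago}]\label{lerf}
Every finitely generated subgroup of $G$ is separable, that is, it is an intersection of finite index subgroups of $G$.
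\end{theorem}

We use this in the geometric form due to Scott \cite{Sco}.

\begin{lemma}\label{scott}
Let $J<H<G$ with $J$ finitely generated, and let $Z$ be a compact subset of $(\HH\cup\Omega(H))/J$. Then $H$ has a finite index subgroup $H'\supset J$ such that the projection to $\Mb_{H'}$ embeds a neighborhood of $Z$.
\end{lemma}

\begin{proof}
Take a compact set $Z'\subset\HH\cup\Omega(H)$ whose image is a neighborhood of $Z$. Only finitely many $h\in H\setminus J$ satisfy $hZ'\cap Z'\neq\emptyset$. By Theorem \ref{lerf} we can choose $H'$ to contain none of them.
\end{proof}

\begin{theorem}[{Cooper--Futer \cite[Theorem 1.1]{CF}, Kahn--Wright \cite{KW}}]\label{ubiquity}
Any two planes at positive distance in $\HH$ are separated by a lift of a closed quasi-Fuchsian surface immersed in $\HH/G$.
\end{theorem}

Apply this to two planes bounded by small concentric circles around a point $x\in S^2$. We find that every round neighborhood of $x$ contains the closure of an open Jordan domain $\Delta\ni x$ such that $\partial\Delta=\Lambda(D)$ for a convex cocompact subgroup $D<G$.

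\begin{theorem}[Susskind--Swarup \cite{SS}]\label{intersection}
If $H_1,H_2<G$ are convex cocompact, then so is $H_1\cap H_2$, and $\Lambda(H_1\cap H_2)=\Lambda(H_1)\cap\Lambda(H_2)$.
\end{theorem}

\subsection{Gluing covers}

\begin{definition}
A \emph{bordered cover} is a $3$-manifold with boundary, possibly noncompact or disconnected, with charts onto open subsets of $\HHb$ and transition maps in $G$, whose interior is complete in the induced hyperbolic metric. An \emph{isomorphism} between open subsets of bordered covers is a homeomorphism given in charts by elements of $G$.
\end{definition}

Let $W$ be a connected bordered cover. By completeness, the developing map identifies the universal cover of its interior with $\HH$, and the holonomy identifies $\pi_1(W)$ with a subgroup $H<G$. A local homeomorphism that is injective on the interior of a manifold is injective. Hence $W=(\HH\cup U)/H$ for an invariant open set $U\subset\Omega(H)$. In particular, the interior of $W$ covers the interior of $M$. If $W$ is compact, then it is open and closed in $\Mb_H$, so $W=\Mb_H$ and $H$ is convex cocompact.

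\begin{lemma}\label{glue}
Let $Y\subset W$ and $Y'\subset W'$ be codimension-$0$ submanifolds of bordered covers. Assume that they are closed subsets, and that their frontiers $A$ and $A'$ are compact properly embedded surfaces. Suppose that an isomorphism between neighborhoods of $A$ and $A'$ carries $A$ to $A'$, and carries the side of $A$ lying in $Y$ to the side of $A'$ not lying in $Y'$. Then $Y\cup_{A=A'}Y'$ is a bordered cover.
\end{lemma}

\begin{proof}
The isomorphism identifies a neighborhood of $A$ in $Y\cup Y'$ with a neighborhood of $A$ in $W$, which provides the charts. The surface $A$ is compact, and in the ball model the hyperbolic metric dominates the Euclidean one. So for some $\epsilon>0$ this neighborhood contains all interior points within distance $3\epsilon$ of $A$. Every closed $\epsilon$-ball in the interior of $Y\cup Y'$ is then a copy of a closed ball in the interior of $W$ or $W'$. These balls are compact, so the metric is complete.
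\end{proof}

\begin{construction}[Boundary sums]\label{sum}
A \emph{half-ball} $B$ is the closure in $\HHb$ of a hyperbolic half-space. Let $B^*$ be the complementary half-ball. Suppose that $B$ projects injectively into $W=(\HH\cup U)/H$ and that $B^*$ projects injectively into $W'=(\HH\cup U')/H'$. Delete these two half-balls and glue along the disc $B\cap B^*$. By Lemma \ref{glue}, the result is a bordered cover. It is a boundary connected sum $W\natural W'$, and its group is $\langle H,H'\rangle$.

Any two connected bordered covers with nonempty boundary can be summed in this way, after conjugating $H'$ in $G$. Indeed, take small half-balls $B$ and $B'$ that embed in $W$ and $W'$. The pairs of fixed points of loxodromic elements of $G$ are dense in $S^2\times S^2$, so a high power of a suitable such element carries $B^*$ into $B'$.
\end{construction}

\section{Topological construction of virtual domination}\label{topo}

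Let $\gamma$ be an oriented simple closed curve in the boundary of a bordered cover $W$. A regular neighborhood $X$ of $\gamma$ in $W$ is a solid torus, whose frontier is a properly embedded annulus $A$. We orient the core of $A$ parallel to $\gamma$. The next theorem is proved in Section \ref{exist}.

\begin{theorem}\label{connector}
Suppose that the holonomy of $\gamma$ is loxodromic. Then some bordered cover contains a codimension-$0$ submanifold $Y$, closed as a subset, with the following properties.
\begin{enumerate}
\item The frontier of $Y$ consists of two disjoint annuli $A_0,A_1$. For each $i$, an isomorphism between neighborhoods carries $A$ to $A_i$ and the side lying in $X$ to the side lying in $Y$.
\item The oriented cores of $A_0$ and $A_1$ are homologous in $Y$.
\item $Y$ has at most two components, each with finitely generated fundamental group.
\end{enumerate}
\end{theorem}

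We call $Y$ a \emph{connector} for $\gamma$. By Lemma \ref{glue}, if we delete $X$ from two copies of $W$ and glue in $Y$, we obtain a bordered cover.

\subsection{Initial data of the construction}

Take a Heegaard splitting $N=C\cup\mathcal H$. Here $\mathcal H$ is a handlebody of genus $g$, and $C$ is a compression body with $\partial_-C=\partial N$ and $\partial_+C=\partial\mathcal H$. Thus $C$ is a boundary connected sum of copies of $T^2\times I$ and solid tori. Choose a complete system of oriented meridian discs of $\mathcal H$, with boundaries $\beta_1,\dots,\beta_g$.

Each summand of $C$ has an orientation preserving homeomorphism that acts by $-1$ on the first homology of its boundary: use $(z,t)\mapsto(-z,t)$ on $T^2\times I$ and $(z,w)\mapsto(\bar z,\bar w)$ on $D^2\times S^1$. Isotope these to be the identity near the discs along which the sums are made. Together they give an orientation preserving homeomorphism $\iota:C\to C$ that acts by $-1$ on $H_1(\partial_+C;\Z)$ and is the identity on some disc in $\partial_+C$.

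Let $\Sigma$ be the complement in $\partial_+C$ of the interior of this disc. After an isotopy, the curves $\beta_j$ lie in the interior of $\Sigma$. Put $\beta_j'=\iota^{-1}(\beta_j)$. Then $\beta_1',\dots,\beta_g'$ are disjoint oriented curves in $\Sigma$, and
$$[\beta_j']=-[\beta_j]\in H_1(\Sigma;\Z).$$

We need all essential curves of $\Sigma$ to be loxodromic, so we add some handles to $C$.

\begin{construction}\label{V}
View $\Sigma$ as a disc with $2g$ bands. Under each band, choose a small ball $D^2\times I\subset C$ that meets $\partial C$ in $(\lambda\times I)\cup(D^2\times\partial I)$ and meets $\Sigma$ in the band $\lambda\times I$. Here $\lambda\subset\partial D^2$ is an arc running along the band. Choose these balls to be disjoint.

In each ball, replace $D^2$ by a one-holed torus $T^\circ$ with the same boundary, and call the result $V$. Pinching each $T^\circ$ back to $D^2$ gives a map $p:V\to C$. It is the identity on $\partial_-V=\partial N$, and it maps $\partial_+V$ to $\partial_+C$ by a map that is a homeomorphism over $\Sigma$. So we also regard $\Sigma$ as a subsurface of $\partial_+V$.
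\end{construction}

\begin{lemma}\label{model}
There is an orientation preserving homeomorphism from $V\setminus\partial_-V$ to a bordered cover $W$, whose ends are cusps covering any one prescribed cusp of $M$. Every essential closed curve in $\Sigma\subset\partial W$ has loxodromic holonomy.
\end{lemma}

\begin{proof}
Each $T^\circ\times I$ is a handlebody of genus two attached along a disc. So $V$ is again a boundary connected sum of copies of $T^2\times I$ and solid tori. If $P<G$ is the group of the prescribed cusp, then $\Mb_P\cong T^2\times(0,1]$. If $c\in G$ is loxodromic, then $\Mb_{\langle c\rangle}$ is a solid torus. Construction \ref{sum} now gives $W$. Orientations can be matched because each summand has a reflection.

Outside its cusps $W$ is compact, so every sufficiently short essential loop lies in a cusp. Hence the parabolic elements of $\pi_1(V)$ are conjugate into the groups of the components of $\partial_-V$. We have $\pi_1(V)=\pi_1(C)*\Phi$, where $\Phi$ is the free product of the $2g$ groups $\pi_1(T^\circ)$. The projection $\pi_1(V)\to\Phi$ kills all parabolic elements. It sends the free generators of $\pi_1(\Sigma)$ given by the bands to the loops $\partial T^\circ$. These are nontrivial and lie in distinct free factors, so $\pi_1(\Sigma)$ injects into $\Phi$. Thus an essential curve in $\Sigma$ is neither trivial nor parabolic in $W$.
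\end{proof}

A \emph{multicurve} is a finite union of disjoint oriented simple closed curves in the interior of $\Sigma$.

\begin{lemma}\label{chain}
Let $\gamma,\gamma'$ be homologous multicurves in $\Sigma$ with essential components. Then there are homologous multicurves $\gamma=\gamma_0,\gamma_1,\dots,\gamma_n=\gamma'$, with $n\geq2$ and with essential components, such that $\gamma_{i-1}\cap\gamma_i=\emptyset$ for all $i$.
\end{lemma}

\begin{proof}
Choose smooth maps $u,u':\Sigma\to\mathbb R/\Z$, equal to $1/4$ on $\partial\Sigma$, for which $\gamma$ and $\gamma'$ are the oriented preimages of the regular value $0$. They define the same class in $H^1(\Sigma,\partial\Sigma;\Z)\cong H_1(\Sigma;\Z)$, so they are homotopic relative to $\partial\Sigma$. Subdivide a smooth homotopy into maps $u=u_0,u_1,\dots,u_n=u'$, with $n\geq2$ even and with consecutive maps uniformly $1/8$-close.

Choose a regular value $\theta_i$ of $u_i$ at distance less than $1/8$ from $0$ for even $i$, and from $1/2$ for odd $i$, with $\theta_0=\theta_n=0$. The multicurves $u_i^{-1}(\theta_i)$ are homologous, and consecutive ones are disjoint. Discard the components that bound discs.
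\end{proof}

\subsection{Construction of the finite cover}

\begin{proposition}\label{cover}
Some connected finite cover $M'$ of $M$ contains the following.
\begin{enumerate}
\item Two disjoint copies $V_1,V_2$ of $V$, embedded preserving orientation, with $V_k\cap\partial M'=\partial_-V_k$.
\item Disjoint compact oriented surfaces $F_1,\dots,F_g$ in the interior of $M'$, such that $F_j$ meets $V_1\cup V_2$ exactly in $\partial F_j$, and its oriented boundary is the union of $\beta_j\subset\partial_+V_1$ and $\beta_j'\subset\partial_+V_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take two copies $W_1,W_2$ of the bordered cover $W$ of Lemma \ref{model}. For each $j$, Lemma \ref{chain} gives a sequence
$$\beta_j=\gamma_{j,0},\ \gamma_{j,1},\ \dots,\ \gamma_{j,n}=-\beta_j',$$
where $n$ may depend on $j$. Take further copies $W_{j,1},\dots,W_{j,n}$ of $W$, and write $W_{j,0}=W_1$ and $W_{j,n+1}=W_2$. For $0\leq i\leq n$, mark the multicurve $\gamma_{j,i}$ on both $W_{j,i}$ and $W_{j,i+1}$.

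The marked curves on any one copy of $W$ are disjoint, and all of them are loxodromic. For each component $\gamma$ of each $\gamma_{j,i}$, delete a thin regular neighborhood of $\gamma$ from $W_{j,i}$ and from $W_{j,i+1}$, and glue in a connector for $\gamma$. By Lemma \ref{glue}, the result is a bordered cover $\hat W$. Its components have finitely generated fundamental groups, by van Kampen's theorem.

What remains of each copy of $W$ is homeomorphic to $W$, with the cores of the gluing annuli in place of the marked curves. We keep the same names for these copies and curves. Then
$$\hat W=W_1\cup W_2\cup R_1\cup\dots\cup R_g,$$
where $R_j$ is the union of $W_{j,1},\dots,W_{j,n}$ and the connectors used for the index $j$. The $R_j$ are disjoint, and $R_j$ meets $W_1\cup W_2$ in annuli around $\beta_j\subset\partial W_1$ and $\beta_j'\subset\partial W_2$.

The two copies of $\gamma_{j,i}$ are homologous through their connectors, and $\gamma_{j,i-1}$ is homologous to $\gamma_{j,i}$ in $W_{j,i}$. So the union of $\beta_j\subset\partial W_1$ and $\beta_j'\subset\partial W_2$ is null-homologous in $R_j$. It lies in $\partial R_j$, and therefore bounds a compact, properly embedded, oriented surface $F_j\subset R_j$.

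Use a collar of $\partial\hat W$ to push $Z=W_1\cup W_2\cup F_1\cup\dots\cup F_g$ into the interior of $\hat W$. If $\hat W$ is disconnected, join its components by boundary sums away from $Z$. Now $Z$ lies in $\HH/H$ for a finitely generated subgroup $H<G$, and $Z$ is the union of a compact set and the cusps of $W_1$ and $W_2$.

Identify $M$ with the complement in $\HH/G$ of open horoball cusps, chosen so small that their closures miss the image of that compact set. The part $Z_0$ of $Z$ lying over $M$ is compact. It consists of two copies $V_1,V_2$ of $V$ and the surfaces $F_j$, and it lies over $\partial M$ exactly along $\partial_-V_1\cup\partial_-V_2$. By Lemma \ref{scott} for the pair $H<G$, the set $Z_0$ embeds in a finite cover $M'$ of $M$.
\end{proof}

\subsection{Construction of the degree-$2$ map}\label{map}

\begin{proof}[Proof of Theorem \ref{main}]
Take $M'$ as in Proposition \ref{cover}. Define $f=p$ on $V_1$ and $f=\iota\circ p$ on $V_2$. Let $Q$ be the closure of $M'\setminus(V_1\cup V_2)$. Its boundary consists of $\partial_+V_1$, $\partial_+V_2$ and a union $\mathcal T$ of components of $\partial M'$. On $\partial_+V_1\cup\partial_+V_2$, the preimage of $\beta_j$ under $f$ is $\partial F_j$. Near this preimage $f$ is a local homeomorphism that preserves the orientations of both the surfaces and the curves.

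Let $\Gamma$ be a wedge of $g$ circles, and let $r:\mathcal H\to\Gamma$ be the homotopy equivalence dual to the meridian discs. In the same way, the disjoint co-oriented surfaces $F_j$ define a map $q:Q\to\Gamma$: it sends a product neighborhood of $F_j$ around the $j$-th circle, and everything else to the vertex. In particular $q$ is constant on $\mathcal T$.

On $\partial_+V_1\cup\partial_+V_2$, the maps $q$ and $r\circ f$ are dual to the same co-oriented curves, so they are homotopic. Since $r$ is a homotopy equivalence, the homotopy extension property shows that $f$ extends to a map $Q\to\mathcal H$ that is constant on $\mathcal T$. In a collar of $\mathcal T$, drag this constant value along a path to $\partial N$. We obtain a map $f:(M',\partial M')\to(N,\partial N)$, which we make proper by pushing the image of the interior off $\partial N$.

The map $f$ is constant on $\mathcal T$, and it sends each of $\partial_-V_1$ and $\partial_-V_2$ to $\partial N$ by an orientation preserving homeomorphism. So $f_*[\partial M']=2[\partial N]$, and $\deg f=2$.
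\end{proof}

\subsection{Proof of Theorem \ref{mixed}}

Let $M_0$ be a hyperbolic piece of $M$ containing a component $T$ of $\partial M$. Run the proof of Proposition \ref{cover} for $M_0$, choosing the cusp $T$ in Lemma \ref{model}. It gives the compact set $Z_0$ in the cover of $M_0$ corresponding to a finitely generated subgroup $H<\pi_1(M_0)$. The set $Z_0$ meets the boundary of this cover only over $T$.

This cover of $M_0$ embeds in the cover of $M$ corresponding to $H$. Every finitely generated subgroup of the group of a hyperbolic piece is separable in $\pi_1(M)$ \cite{SunS}. So, as in Lemma \ref{scott}, $Z_0$ embeds in a finite cover of $M$. The conclusion of Proposition \ref{cover} therefore holds for $M$, and the construction of Section \ref{map} applies unchanged.\qed

\section{Proof of the existence of connectors}\label{exist}

\subsection{Combining two convex cocompact groups}

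\begin{lemma}\label{join}
Let $H_1,H_2<G$ be convex cocompact, and let $Z\subset\Omega(H_1)\cap\Omega(H_2)$ be compact. Then there is a convex cocompact subgroup $K<G$ such that
$$H_1\cap H_2<K,\qquad \Lambda(H_1)\cup\Lambda(H_2)\subset\Lambda(K),\qquad Z\subset\Omega(K).$$
\end{lemma}

\begin{proof}
Let $J=H_1\cap H_2$. By Theorem \ref{intersection}, $\Mb_J$ is compact, and the sets
$$L_i=(\Lambda(H_i)\setminus\Lambda(J))/J,\qquad i=1,2,$$
are disjoint compact subsets of $\partial\Mb_J$. They also miss the image of $Z$. Choose disjoint compact subsurfaces $S_1,S_2\subset\partial\Mb_J$, missing the image of $Z$, with $L_i$ in the interior of $S_i$. Let $X_i=S_i\times[0,1]$ be the part of a boundary collar lying over $S_i$. Let $W_0$ be the closure of $\Mb_J\setminus(X_1\cup X_2)$, so that $W_0\hookrightarrow\Mb_J$ is a homotopy equivalence.

The compact set $W_0\cup X_2$ misses $L_1$, so it lies in $(\HH\cup\Omega(H_1))/J$. By Lemma \ref{scott}, it embeds in $\Mb_{H_1'}$ for a finite index subgroup $H_1'<H_1$ containing $J$. Let $Y_1$ be the closure of its complement in $\Mb_{H_1'}$. Define $H_2'$ and $Y_2$ in the same way, using $W_0\cup X_1$. By Lemma \ref{glue}, the union $Y_1\cup W_0\cup Y_2$ is a bordered cover. It is compact and connected, so it equals $\Mb_K$ with $K$ convex cocompact.

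Choose its developing map to extend the inclusion of the preimage of $W_0$ in $\HHb$. This preimage contains $Z$, so $Z\subset\Omega(K)$. The subset $Y_1\cup W_0$ is $\Mb_{H_1'}$ with the collar piece $X_2$ removed, so it carries all of $H_1'$. Hence $H_1'<K$, and likewise $H_2'<K$. The assertions about $J$ and the limit sets follow.
\end{proof}

\subsection{Proof of Theorem \ref{connector}}

Let $c\in G$ be the holonomy of $\gamma$. Since $\gamma$ generates $\pi_1(X)$, a neighborhood of $X$ lifts isomorphically to the solid torus $\Mb_{\langle c\rangle}$. There $\gamma$ is a longitude. So the closure $E$ of the complement of $X$ is a solid torus that deformation retracts to $A$. Let $\delta$ be the core of the annulus $E\cap\partial\Mb_{\langle c\rangle}$, oriented parallel to $\gamma$. We will find two disjoint copies of $E$ in a bordered cover, with homologous copies of $\delta$, and take $Y$ to be their complement.

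Write $\tilde E,\tilde\gamma,\tilde\delta$ for the preimages in $\HHb$. Then $\tilde\gamma$ and $\tilde\delta$ are disjoint $c$-invariant open arcs in $S^2$. Together with the two fixed points of $c$ they form a Jordan curve $\mathcal J$. Call a subgroup $K<G$ \emph{thin} if it is convex cocompact, contains $c$, and satisfies $\Lambda(K)\cap\tilde E=\emptyset$.

\medskip
\noindent{\bf Step I.} \emph{Each $x\in\tilde\gamma$ lies in an open Jordan domain $\Delta_x$, disjoint from $\tilde E$, whose boundary lies in the limit set of a thin group.}

Take a half-ball $B$ around $x$, so small that it misses $\tilde E$ and embeds in $\Mb_{\langle c\rangle}$. Theorem \ref{ubiquity} gives a Jordan domain $\Delta_x\ni x$, with closure in the interior of $B\cap S^2$, and a convex cocompact group $D$ with $\Lambda(D)=\partial\Delta_x$. The half-ball $B^*$ is a compact subset of $\HH\cup\Omega(D)$. By Lemma \ref{scott} with $J$ trivial, it embeds in $\Mb_{D'}$ for a finite index subgroup $D'<D$. The boundary sum $\Mb_{\langle c\rangle}\natural\Mb_{D'}$ of Construction \ref{sum} is compact and still contains $E$. So its group $\langle c,D'\rangle$ is thin, and its limit set contains $\Lambda(D')=\partial\Delta_x$.

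\medskip
\noindent{\bf Step II.} \emph{There is a thin group $K$ such that $E$ embeds in $\Mb_K$, and the component $\Omega_0$ of $\Omega(K)$ containing $\tilde\delta$ is disjoint from $\tilde\gamma$.}

Choose $x_1,\dots,x_m$ so that the translates $c^n\Delta_{x_i}$, $n\in\Z$, cover $\tilde\gamma$. Choose a compact set $Z$ whose $\langle c\rangle$-translates have union $\tilde E\cap S^2$. Given two thin groups, Lemma \ref{join} applied with this $Z$ yields a thin group whose limit set contains both of their limit sets. By Step I and induction, there is a thin group $K$ whose limit set contains every $\partial\Delta_{x_i}$, and hence every $c^n\partial\Delta_{x_i}$. By Lemma \ref{scott}, after replacing $K$ by a finite index subgroup containing $c$, we may assume that $E$ embeds in $\Mb_K$.

The connected set $\Omega_0$ misses the boundary of each domain $c^n\Delta_{x_i}$, and it contains $\tilde\delta$, which lies outside that domain. So $\Omega_0$ misses all of these domains, and therefore misses $\tilde\gamma$.

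\medskip
\noindent{\bf Step III.} \emph{Construction of $Y$.}

Let $K_0$ be the stabilizer of $\Omega_0$ in $K$. It contains $c$, so $E$ embeds in $\Mb_{K_0}$. The surface $S=\Omega_0/K_0$ is a boundary component of the compact manifold $\Mb_K$, so it is closed. It also lies in $\partial\Mb_{K_0}$, and it contains the simple closed curve $\delta$. The inclusion $S\hookrightarrow\Mb_{K_0}$ induces a surjection $\pi_1(S)\to K_0$ with kernel $\pi_1(\Omega_0)$.

By Step II, $\Omega_0\cap\mathcal J=\tilde\delta$. So, by the Jordan curve theorem, every loop in $\Omega_0$ has even intersection number with $\tilde\delta$. The same holds for each translate $k\tilde\delta$ with $k\in K_0$, since $k$ preserves $\Omega_0$. These translates make up the preimage of $\delta\subset S$. Thus the homomorphism $\pi_1(S)\to\Z/2$ that counts intersections with $\delta$ kills $\pi_1(\Omega_0)$, and descends to $K_0$.

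Let $W'\to\Mb_{K_0}$ be the corresponding double cover, which may be disconnected. Over $S$ it consists of two copies of $S$ cut along $\delta$, glued crosswise. So $\delta$ has two lifts $\delta_0,\delta_1$, and one of the copies has oriented boundary $\delta_0-\delta_1$. Hence $\delta_0$ and $\delta_1$ are homologous in $W'$.

Since $\delta$ generates $\pi_1(E)$, the solid torus $E$ has two disjoint lifts $E_0\supset\delta_0$ and $E_1\supset\delta_1$. Let $Y$ be the closure of $W'\setminus(E_0\cup E_1)$. Its frontier consists of the two lifts $A_0,A_1$ of $A$, and it lies on the side of each opposite to $E_i$. This proves (1). Each $E_i$ deformation retracts to $A_i$, taking $\delta_i$ to a curve homotopic to the core. So $W'$ deformation retracts to $Y$, which proves (2). Finally, $K_0$ is a quotient of $\pi_1(S)$ and so is finitely generated, which proves (3).\qed

\end{document}
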